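# A short proof of the Basor–Ehrhardt theorem on Toeplitz plus Hankel operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basor and Ehrhardt computed the defect numbers of $T(a)+H(b)$ on $H^p$ when $a(t)a(1/t)=b(t)b(1/t)$. We give a short proof under the same hypotheses. The operator factors through $L^p$ of a half circle, and the Basor–Ehrhardt matrix is the matrix of a pairing between the cokernels of two scalar operators. We then show that the Fredholm hypothesis cannot be dropped, which answers a question in their paper. We also derive their results for piecewise continuous symbols without the Roch–Silbermann symbol calculus.

## 1. The theorem and earlier work

Let $1<p<\infty$ and $1/p+1/q=1$. In general, $s'$ denotes the exponent conjugate to $s$. Let $\mathbb T$ be the unit circle, with variable $t=e^{i\theta}$ and measure $d\theta/2\pi$, and let $\mathbb T_+$ be its open upper half. Write $f_k$ for Fourier coefficients, $P$ for the Riesz projection, and $\tilde f(t)=f(1/t)$. We call $f$ *even* if $\tilde f=f$ and *odd* if $\tilde f=-f$. For an integer $k$, put $k^+=\max(k,0)$.

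For $a,b\in L^\infty$, the operator $A=T(a)+H(b)$ on $H^p$ is
$$Af=P(af+bt^{-1}\tilde f).$$
When $a,b$ are invertible in $L^\infty$ and $a\tilde a=b\tilde b$, put
$$c=a/b,\qquad d=\tilde b/a,\qquad\text{so that}\qquad c\tilde c=d\tilde d=1 .$$
A *$p$-factorization of $c$ of index $n\in\mathbb Z$* is a representation
$$c=t^{2n}c_+/\tilde c_+,\qquad (1+t)c_+\in H^q,\qquad (1-t)/c_+\in H^p .$$

**Theorem 1** (Basor–Ehrhardt [1, Theorem 4.2 and the remark after it]). *Let $a,b$ be invertible in $L^\infty$, with $a\tilde a=b\tilde b$. Suppose that $c$ has a $p$-factorization of index $n$ and that $d$ has a $q$-factorization of index $m$. Then*
$$\rho=t^{-m-n}(1+t)(1+t^{-1})\,\tilde c_+\tilde d_+/b$$
*belongs to $L^1$. Let $r$ be the rank of*
$$A_{n,m}=[\rho_{i-j}+\rho_{i+j}]_{0\le i<n,\ 0\le j<m},$$
*with $r=0$ if $n\le0$ or $m\le0$. Then*
$$\dim\ker A\le(-n)^++m^+-r,\qquad \dim\ker A^*\le(-m)^++n^+-r. \tag{1}$$
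*If $A$ is Fredholm, both are equalities, and so $\operatorname{ind}A=m-n$. Without that assumption, the first is an equality if $m\le0$, and the second is an equality if $n\le0$.*

For Fredholm $A$, this is the list of cases in [1]:

| | $\dim\ker A$ | $\dim\ker A^*$ |
|---|---|---|
| $n\le0,\ m\le0$ | $-n$ | $-m$ |
| $n>0,\ m\le0$ | $0$ | $n-m$ |
| $n\le0,\ m>0$ | $m-n$ | $0$ |
| $n>0,\ m>0$ | $\dim\ker A_{n,m}$ | $\dim\ker A_{n,m}^T$ |

In particular, a Fredholm $A$ is invertible exactly when $n=m=0$, or $n=m>0$ and $A_{n,n}$ is nonsingular.

### Earlier proofs

The proof in [1] treats the four cases separately. It then introduces an auxiliary invertible operator to find the index. For $n,m>0$ it also needs a lemma on complementary compressions and an entrywise computation of a corner of that operator's inverse.

The other approach I know is that of Didenko and Silbermann [4]. They pass to a $2\times2$ block Toeplitz operator, factor it, and obtain explicit bases of the kernels. For $L^\infty$ symbols, their full description of kernel and cokernel assumes that $T(c)$ and $T(1/d)$ are Fredholm. This forces $T(a)-H(b)$ to be Fredholm as well, which Theorem 1 does not require. They treat piecewise continuous symbols separately. Both approaches are surveyed in [5].

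### What is new

Section 2 is a complete proof of Theorem 1. One dimension count covers all signs of $n$ and $m$. No operator is inverted, no block operator appears, and no index theory is used. Beyond basic facts about Hardy spaces, the proof needs only the Hahn–Banach and open mapping theorems.

Two ingredients have antecedents. Identity (3) below is a half-circle form of Ehrhardt's product formula [6, §2],
$$(T(\varphi)+H(\varphi))(T(\psi)+H(\tilde\psi))=T(\varphi\psi)+H(\varphi\tilde\psi),$$
and it plays the role of the block factorization in [4]. Lemma 2 is the usual Liouville argument of factorization theory, used also in [1, 2]. The new step is to recognize $A_{n,m}$ as the pairing between the cokernels of two scalar operators.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 answers the question, left open in [1], of whether Fredholmness is needed for equality. Section 4 reproves the Fredholm criterion, factorization theorem and index formula of [1] for piecewise continuous symbols.

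## 2. Proof of Theorem 1

Adjoints are taken with respect to the bilinear dualities
$$\langle f,g\rangle=\int_{\mathbb T}f\tilde g\quad\text{on }H^p\times H^q,\qquad (u,v)=\int_{\mathbb T_+}uv\quad\text{on }L^p(\mathbb T_+)\times L^q(\mathbb T_+).$$
We repeatedly use $\int_{\mathbb T}h=\int_{\mathbb T_+}(h+\tilde h)$.

### Step 1. Splitting the operator

Define $U_c:H^p\to L^p(\mathbb T_+)$ and $U_d:H^q\to L^q(\mathbb T_+)$ by
$$U_cf=(cf+t^{-1}\tilde f)|_{\mathbb T_+},\qquad U_dg=(dg+t^{-1}\tilde g)|_{\mathbb T_+}. \tag{2}$$
Since $da=\tilde b$ and $db=\tilde a$, the function $h=af+bt^{-1}\tilde f$ satisfies $\tilde h=tdh$. On $\mathbb T_+$ it equals $b\,U_cf$. Hence
$$\langle Af,g\rangle=\int_{\mathbb T}h\tilde g=\int_{\mathbb T_+}h\,(\tilde g+tdg)=(tb\,U_cf,\ U_dg).$$
That is,
$$A=U_d^*\,(tb)\,U_c,\qquad A^*=U_c^*\,(tb)\,U_d . \tag{3}$$

### Step 2. The kernel and cokernel of one factor

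Let $e_j=t^j+t^{-j}$. For $k\in\mathbb Z$ let $E_k=\operatorname{span}\{e_j:0\le j<k\}$, so that $\dim E_k=k^+$.

**Lemma 2.** *Let $1<s<\infty$, $x\in H^s$ and $(1-t^2)/x\in H^{s'}$. An even measurable function $e$ satisfies $t^{k-1}xe\in H^s$ if and only if $e\in E_k$.*

*Proof.* If $e\in E_k$, then $t^{k-1}e$ is a polynomial, so $t^{k-1}xe\in H^s$.

Conversely, multiplying $t^{k-1}xe\in H^s$ by $t^{-k}(1-t^2)/x$ gives $(t^{-1}-t)e\in t^{-k}H^1$. This function is odd, so it is a linear combination of the functions $t^{-j}-t^j$ with $1\le j\le k$. Dividing by $t^{-1}-t$ gives $e\in E_k$. ∎

Given a $p$-factorization of $c$ of index $n$, put $\omega_c=t^{-n}(1+t)\tilde c_+\in L^q$.

**Lemma 3.** *We have $\dim\ker U_c=(-n)^+$ and $\ker U_c^*=\omega_cE_n$, restricted to $\mathbb T_+$.*

*Proof.* Let $x=(1+t)c_+\in H^q$ and $y=(1-t)/c_+\in H^p$, so that $xy=1-t^2$. Since $c\,\omega_c=t^nx$ and $t^{-1}\omega_c=t^{-n}\tilde x$,
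$$\omega_c\,U_cf=F+\tilde F,\qquad\text{where } F=t^nxf. \tag{4}$$

Write $f\in H^p$ as $t^{-n-1}ye$ with $e$ measurable. Then $F+\tilde F=(t^{-1}-t)(e-\tilde e)$, so $U_cf=0$ exactly when $e$ is even. Lemma 2, applied to $y$, gives $\ker U_c=t^{-n-1}yE_{-n}$.

Next write $v\in L^q(\mathbb T_+)$ as $\omega_ce$ with $e$ even. Then $xe\in L^q(\mathbb T)$, because $|xe|=|cv|$ and $|\tilde xe|=|v|$ on $\mathbb T_+$. By (4),
$$(U_cf,v)=\int_{\mathbb T_+}e\,(F+\tilde F)=\int_{\mathbb T}t^nxe\,f .$$
This vanishes for all $f\in H^p$ exactly when $t^{n-1}xe\in H^q$. By Lemma 2, that means $e\in E_n$. ∎

### Step 3. Counting

Put $\omega_d=t^{-m}(1+t)\tilde d_+\in L^p$. By (3) and Lemma 3 for $d$, we have $Af=0$ exactly when $U_cf$ lies in
$$V=(tb)^{-1}\omega_dE_m\subset L^p(\mathbb T_+).$$
Therefore
$$\dim\ker A=(-n)^++\dim(V\cap\operatorname{ran}U_c). \tag{5}$$

By Hahn–Banach and Lemma 3, the closure of $\operatorname{ran}U_c$ is the annihilator of $\omega_cE_n$. So we pair $V$ with $\omega_cE_n$.

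The product $\omega_c\omega_d/(tb)$ is exactly $\rho$, which is therefore in $L^1$. It is even, because $\tilde\omega_c=t^{-1}c\,\omega_c$, $\tilde\omega_d=t^{-1}d\,\omega_d$ and $cd=\tilde b/b$. Thus
$$\big((tb)^{-1}\omega_de_j,\ \omega_ce_i\big)=\frac12\int_{\mathbb T}\rho\,e_ie_j=\rho_{i-j}+\rho_{i+j}.$$
The matrix of the pairing is $A_{n,m}$, and so
$$\dim\big(V\cap\overline{\operatorname{ran}U_c}\,\big)=m^+-r. \tag{6}$$
Now (5) and (6) give the first inequality in (1). Equality holds if $m\le0$, since then $V=0$. It also holds whenever $U_c$ has closed range.

If $A$ is Fredholm, then $U_c$ does have closed range, by (3) and the following remark.

> **(C)** If $B$ is Fredholm, $U$ is bounded, and $\|Bf\|\le C\|Uf\|$ for all $f$, then $U$ has finite-dimensional kernel and closed range.

Indeed, $B$ is bounded below on a closed subspace of finite codimension, and hence so is $U$.

Finally, by (3), passing to $A^*$ interchanges $(c,n,p)$ with $(d,m,q)$. This leaves $\rho$ unchanged and transposes the matrix, which gives the assertions about $A^*$. Theorem 1 is proved. ∎

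## 3. The Fredholm hypothesis is needed

If $m>n^+$, the space in (6) is nonzero. In every such case, equality in (1) can fail.

**Proposition 4.** *For every $p\in(1,\infty)$ and all integers $n,m$ with $m>n^+$, there are unimodular $a,b$ satisfying the factorization hypotheses of Theorem 1 for which the first inequality in (1) is strict.*

*Proof.* We use two classical facts from [9, §V.1 and §VII.8].

- An even sequence that is convex for $k\ge0$ and tends to zero is the sequence of Fourier coefficients of a nonnegative $L^1$ function.
- If $F\in H^1$, then $\sum_{k\ge1}|F_k|/k<\infty$ (Hardy's inequality).

By the first fact,
$$W\sim1+\sum_{k\in\mathbb Z}\frac{t^k}{\log(|k|+2)}$$
is an even integrable function with $W\ge1$. Let $O$ be the outer function with $|O|=W$ and $O(0)>0$. Then $|\tilde O|=W$ and $1/O\in H^\infty$. Define
$$c_+=\frac{O^{1/q}}{1+t},\qquad d_+=\frac{O^{1/p}}{1+t},\qquad b=t^{1-m-n}\,\frac{\tilde O}{W},\qquad a=b\,t^{2n}\frac{c_+}{\tilde c_+}.$$
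Then $|a|=|b|=1$, $a\tilde a=b\tilde b$ and $\tilde b/a=t^{2m}d_+/\tilde d_+$. The factorization hypotheses hold, and $\rho=W$.

Let $e\in E_m$ be the orthogonal polynomial of degree $n^+$ in $\cos\theta$ for the measure $W\,d\theta$. Its zeros lie in $-1<\cos\theta<1$, so $e(1)\ne0$. By orthogonality, $u=(tb)^{-1}\omega_de$ lies in $V\cap\overline{\operatorname{ran}U_c}$.

If $u=U_cf$, then (4) gives $We=F+\tilde F$ with $F\in t^nH^1$. Hence $F_k\log k\to e(1)$ as $k\to\infty$, which contradicts Hardy's inequality. So $u\notin\operatorname{ran}U_c$, and (5) and (6) give strict inequality. ∎

Taking adjoints gives the same result for the second inequality in (1) when $n>m^+$.

## 4. Piecewise continuous symbols

Let $PC$ be the algebra of functions with one-sided limits $c^\pm(\tau)=\lim_{\varepsilon\to\pm0}c(\tau e^{i\varepsilon})$ at every $\tau\in\mathbb T$. Call $c\in PC$ with $c\tilde c=1$ *$p$-regular* if
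$$\frac{\arg c^-(1)}{2\pi}\notin\frac12+\frac1{2p}+\mathbb Z,\qquad \frac{\arg c^-(-1)}{2\pi}\notin\frac1{2p}+\mathbb Z,$$
$$\frac1{2\pi}\arg\frac{c^-(\tau)}{c^+(\tau)}\notin\frac1p+\mathbb Z\qquad\text{for all }\tau\in\mathbb T_+ .$$

For $0<\eta<1$, let $\mathcal A(z_1,z_2;\eta)$ be the arc from $z_1$ to $z_2$ given by
$$z=\frac{z_1-R\,e^{2\pi i\eta}z_2}{1-R\,e^{2\pi i\eta}},\qquad 0\le R\le\infty. \tag{7}$$
As in [1], the closed curve $c^{\#,p}$ consists of $c(e^{i\theta})$, $0<\theta<\pi$, completed by the arcs
$$\mathcal A\big(1,c^+(1);\tfrac12+\tfrac1{2p}\big),\qquad \mathcal A\big(c^-(\tau),c^+(\tau);\tfrac1p\big)\ \ (\tau\in\mathbb T_+),\qquad \mathcal A\big(c^-(-1),1;\tfrac1{2p}\big).$$

**Theorem 5** ([1, Corollary 2.3, Theorems 2.6 and 3.5]). *Let $a,b\in PC$ with $a\tilde a=b\tilde b$. Then $A$ is Fredholm on $H^p$ if and only if $a,b$ are invertible, $c$ is $p$-regular and $d$ is $q$-regular. In that case Theorem 1 applies, with $n=\operatorname{wind}c^{\#,p}$ and $m=\operatorname{wind}d^{\#,q}$.*

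The proof in [1] uses the $2\times2$ and $4\times4$ Mellin symbols of Roch and Silbermann [8]. We use the Riesz–Thorin theorem and the following two classical facts. The first is also used in [1].

- **(T)** If $\varphi\in PC$ is invertible, $1<s<\infty$, and $\frac1{2\pi}\arg(\varphi^-(\tau)/\varphi^+(\tau))\notin\frac1s+\mathbb Z$ for all $\tau\in\mathbb T$, then the Toeplitz operator $T(\varphi)$ is Fredholm on $H^s$ [3, §§5.36–5.39].
- **(S)** The operators with finite-dimensional kernel and closed range form an open set. On this set the index, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant [7, §IV.5].

### Choosing a logarithm

Let $c\in PC$ with $c\tilde c=1$. Uniform approximation by step functions shows that $c$ has a piecewise continuous logarithm on $\mathbb T_+$. Extending it oddly gives a representation
$$c=t^{2n}\exp\gamma,\qquad \gamma\in PC\ \text{odd},$$
initially with $n=0$. For any such representation, put
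$$\beta_\tau=\frac{\gamma^-(\tau)-\gamma^+(\tau)}{2\pi i}=\beta_{\bar\tau},\qquad
I_\tau(p)=\begin{cases}(-1/q,\ 1+1/p),&\tau=1,\\ (-1-1/q,\ 1/p),&\tau=-1,\\ (-1/q,\ 1/p),&\tau\ne\pm1.\end{cases}$$
We have $c^-(\tau)/c^+(\tau)=\exp(2\pi i\beta_\tau)$ and $c^-(\pm1)=\exp(\pi i\beta_{\pm1})$. So $c$ is $p$-regular exactly when no $\operatorname{Re}\beta_\tau$ is congruent to an endpoint of $I_\tau(p)$ modulo the length of that interval.

The sawtooth function $\sigma_\tau=\log(1-t/\tau)-\log(1-\tau/t)$ has a single jump, with $\sigma_\tau^-(\tau)-\sigma_\tau^+(\tau)=2\pi i$. The sum $\sigma_\tau+\sigma_{\bar\tau}$ is odd and has exponential $t^2$. Hence the move
$$(n,\gamma)\longmapsto(n+1,\ \gamma-\sigma_\tau-\sigma_{\bar\tau}) \tag{8}$$
preserves $c$. It lowers $\beta_\tau=\beta_{\bar\tau}$ by the length of $I_\tau(p)$ and changes no other jump.

Only finitely many jumps exceed any given positive size. After finitely many moves (8) or their inverses, we may therefore assume that each $\operatorname{Re}\beta_\tau$ lies in $I_\tau(p)$ or is its right endpoint. With this normalization, $c$ is $p$-regular exactly when no endpoint is attained.

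**Lemma 6.** *Normalize $(n,\gamma)$ in this way.*

*(a) If $c$ is $p$-regular, then $n=\operatorname{wind}c^{\#,p}$, the function $c_+=\exp(P\gamma)$ gives a $p$-factorization of index $n$, and $U_c:H^p\to L^p(\mathbb T_+)$ is Fredholm of index $-n$.*

*(b) If $U_c$ has finite-dimensional kernel and closed range, then $c$ is $p$-regular.*

*Proof of (a). The winding number.* Suppose $\arg(z_1/z_2)=2\pi\alpha$ with $\eta-1<\alpha<\eta$. Along (7), the arguments of the numerator and denominator change by $2\pi(\eta-\alpha)-\pi$ and $2\pi\eta-\pi$. So $\arg z$ changes by $-2\pi\alpha$.

For the three kinds of arcs in $c^{\#,p}$, the number $\alpha$ is the real part of $\beta_1/2$, $\beta_\tau$ and $\beta_{-1}/2$, respectively. The changes of argument are therefore
$$\operatorname{Im}\gamma^+(1),\qquad \operatorname{Im}(\gamma^+(\tau)-\gamma^-(\tau)),\qquad -\operatorname{Im}\gamma^-(-1).$$
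Thus $2n\theta+\operatorname{Im}\gamma(e^{i\theta})$ extends to a continuous argument on $c^{\#,p}$ that runs from $0$ to $2\pi n$.

*The factorization.* Since $\gamma$ is odd, $\gamma=P\gamma-\widetilde{P\gamma}$, and so $c=t^{2n}c_+/\tilde c_+$. Choose $s_1<p<s_2$ so close to $p$ that, for $i=1,2$,
$$\operatorname{Re}\beta_\tau\in I_\tau(s_i)\ \text{ for all }\tau,\qquad \operatorname{Re}\beta_{\pm1}\notin 1/s_i+\mathbb Z. \tag{9}$$
Given $\varepsilon>0$, remove the large jumps of $\gamma$ and smooth the remainder. This gives
$$\gamma=\sum_{\tau\in S}\beta_\tau\sigma_\tau+g+u+iv,$$
where $S$ is finite, $g$ is a trigonometric polynomial, and $u,v$ are real and bounded by $\varepsilon$. Then
$$c_+=w\,\exp(Pg+Pu)\exp(iPv),\qquad w=\prod_{\tau\in S}(1-t/\tau)^{\beta_\tau}.$$
By (9), $(1+t)w\in H^{s_1'}$ and $(1-t)/w\in H^{s_2}$. The exponents $s_1'>q$ and $s_2>p$ do not depend on $\varepsilon$.

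In the disc, $|\operatorname{Re}Pu|\le\varepsilon$ and $|\operatorname{Re}Pv|\le\varepsilon$. So $\exp(Pg+Pu)$ is invertible in $H^\infty$. Also, $G=\exp(\pm iPv/\varepsilon)$ satisfies $|G|\le\operatorname{Re}G/\cos1$, and hence $G\in H^1$. This says that $\exp(\pm iPv)\in H^{1/\varepsilon}$. For small $\varepsilon$, Hölder's inequality now gives $(1+t)c_+\in H^q$ and $(1-t)/c_+\in H^p$.

*Fredholmness.* We have $U_{t^2c}f=t\,U_c(tf)$, and multiplication by $t$ is Fredholm on $H^p$. So in proving that $U_c$ is Fredholm we may assume $n=0$.

Let $s\in\{s_1,s_2\}$. By (9) and what was just proved, $c$ has an $s$-factorization of index $0$. By (9) and (T), $T(c)$ is Fredholm on $H^s$. The function $h=cf+t^{-1}\tilde f$ satisfies $Ph=T(c)f$ and $\tilde h=t\tilde ch$, so
$$\|T(c)f\|_s\le C\|U_cf\|_s .$$
By (C) and Lemma 3, $U_c:H^s\to L^s(\mathbb T_+)$ is invertible.

The inverses for $s_1$ and $s_2$ agree on $L^{s_2}(\mathbb T_+)$. By Riesz–Thorin, the inverse for $s_1$ maps $L^p(\mathbb T_+)$ into $L^p\cap H^{s_1}=H^p$. Hence $U_c:H^p\to L^p(\mathbb T_+)$ is invertible. For general $n$, Lemma 3 gives the index $(-n)^+-n^+=-n$.

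*Proof of (b).* Suppose that the right endpoint is attained at exactly $N\ge1$ points of $\mathbb T_+\cup\{\pm1\}$. Put $c_\lambda=t^{2n}\exp(\lambda\gamma)$. For $\lambda$ slightly below $1$, part (a) gives $\operatorname{ind}U_{c_\lambda}=-n$. For $\lambda$ slightly above $1$, normalization takes $N$ moves (8), so part (a) gives $\operatorname{ind}U_{c_\lambda}=-n-N$. Since $U_{c_\lambda}\to U_c$ in norm as $\lambda\to1$, this contradicts (S). ∎

*Proof of Theorem 5.* If the conditions hold, then $U_c$ and $U_d$ are Fredholm by Lemma 6(a), and so is $A$ by (3). Lemma 6(a) also supplies the factorizations and their indices.

Conversely, let $A$ be Fredholm. We first show that $a$ is invertible, by the standard shift argument (compare [6, §2]). There is a finite-rank operator $K$ with $\|f\|\le C\|Af\|+\|Kf\|$ on $H^p$. Take $f=t^kg$, where $g$ is a trigonometric polynomial, and let $k\to\infty$. Then $Kf\to0$ and $H(b)f=P(t^{-k-1}b\tilde g)\to0$. We obtain $\|g\|_p\le C\|P\|\,\|ag\|_p$. Hence $a$ is invertible, and so is $b$, because $b\tilde b=a\tilde a$.

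By (3) and (C), both $U_c$ and $U_d$ have finite-dimensional kernel and closed range. By Lemma 6(b), $c$ is $p$-regular and $d$ is $q$-regular. ∎
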